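\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Resolvability of the Cribbing Multiple-Access Channel via a Single Random Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the resolvability theorems of Helal, Bloch and Nosratinia for the discrete memoryless multiple-access channel with degraded message sets and with non-causal, strictly-causal and causal cribbing. Both encoders read their symbols from a random tree indexed by the past inputs of the first encoder. One soft-covering estimate for this tree gives all four achievability results in non-normalized Kullback-Leibler divergence, and replaces block-Markov coding, decoding at the cribbing encoder and recycling of secret randomness. The four converses share two chains of entropy inequalities. For strictly-causal cribbing, under the start-up provisions of the original work, the argument also closes the gap between its inner and outer bounds.
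\end{abstract}

\section{Introduction}

Channel resolvability measures how much randomness must enter a channel for its output to imitate a prescribed process. The question goes back to Wyner~\cite{wyner} and was formulated in general by Han and Verd\'u~\cite{hanverdu}. It is now a standard route to secrecy~\cite{hayashi06} and channel synthesis~\cite{cuff}. Steinberg~\cite{steinberg} studied it for the multiple-access channel (MAC) with independent encoders.

Helal, Bloch and Nosratinia~\cite{hbn} considered the cribbing MAC of Willems and van der Meulen~\cite{willems}, in which Encoder~2 observes Encoder~1. They found the resolvability region for degraded message sets, non-causal cribbing and causal cribbing, and inner and outer bounds for strictly-causal cribbing. Non-causal achievability in total variation is due to Cuff~\cite[Corollary VII.8]{cuff}.

The central result of~\cite{hbn} is the strictly-causal inner bound. Its proof divides time into blocks. In each block, Encoder~2 decodes the message of Encoder~1, a wiretap code hides part of that message from the output, and the hidden part is split three ways and reused in the next block. One must then control the dependence between blocks and the effect of decoding errors. The causal theorem is deduced through Shannon strategies, with another scheme for the case $H(X_1|Z)=0$, and the other two theorems have separate proofs. We know of no simpler proof in the literature. Block-Markov recycling also underlies the later explicit codes of Sultana and Chou~\cite{sultana} for the MAC without cribbing.

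This paper proves all four theorems with one code. At time $i$, both encoders know the string $X_1^{i-1}$, so we attach fresh random symbols to every such string and let the encoders look them up. The code is causal by construction, and nothing is decoded. Two messages use independent symbols as soon as their strings differ. The usual soft-covering calculation therefore needs only one addition, a sum over the time at which they first differ.

Several ingredients are borrowed. Kolte, \"Ozg\"ur and Permuter~\cite{kolte} showed that cribbing encoders can cooperate through a random function of the cribbed signal without decoding it; their scheme is block-Markov and concerns reliable communication. Classifying the paths of a random tree by where they leave the transmitted path is classical~\cite{forney}. Our use of Jensen's inequality follows~\cite{hayashi06,hou,hbn}, and the fractional-moment bound follows Hayashi~\cite{hayashi11}. The auxiliary variable in the converse is that of~\cite{willems,hbn}. The entropy balance that closes the gap has an analogue in the work of Gossner and Tomala~\cite{gossner} on secret correlation in repeated games. Our contribution is the tree estimate in Lemma~\ref{lem:tree} and its consequences. Besides elementary information inequalities, the proofs use only Hoeffding's lemma and Carath\'eodory's theorem.

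Section~\ref{sec:notation} fixes notation, Section~\ref{sec:results} gives the model and the theorems, and Section~\ref{sec:proofs} proves them. The applications to wiretap channels in~\cite{hbn} are not treated here.

\section{Notation}
\label{sec:notation}

All alphabets are finite and logarithms are in base~2. We write $X_1^i=(X_{11},\dots,X_{1i})$, and similarly for other sequences. The Kullback-Leibler divergence is $\D(\cdot\|\cdot)$, the $n$-fold product of $Q$ is $Q^{\otimes n}$, and $\one\{\cdot\}$ is an indicator. Marginals and conditionals of a distribution are identified by their arguments. Empty sums equal 0 and empty products equal 1. Rates are non-negative.

\section{Problem Definition and Main Results}
\label{sec:results}

\subsection{Problem Definition}

Fix a memoryless MAC $W(z|x_1,x_2)$ and a target distribution $Q_Z$. A code of length $n$ and rates $(R_1,R_2)$ is driven by independent messages $M_j$, uniform on $\{1,\dots,N_j\}$ with $N_j=\lceil 2^{nR_j}\rceil$. The encoders are deterministic. The sequence $X_1^n$ is a function of $M_1$, and $X_{2i}$ is a function of
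\begin{itemize}
\item $(M_2,M_1)$ with degraded message sets;
\item $(M_2,X_1^n)$ with non-causal cribbing;
\item $(M_2,X_1^{i-1})$ with strictly-causal cribbing;
\item $(M_2,X_1^{i})$ with causal cribbing.
\end{itemize}

\begin{definition}
A pair $(R_1,R_2)$ is achievable if codes with these rates can attain $\D(P_{Z^n}\|Q_Z^{\otimes n})\to0$ as $n\to\infty$. The resolvability region consists of the achievable pairs and their limits.
\end{definition}

With strictly-causal cribbing, $X_{11}$ and $X_{21}$ are independent, so cooperation needs a way to begin. Call a product input distribution $P^\circ$ a \emph{start-up distribution} if $h^\circ\triangleq H(X_1|Z)>0$ under $P^\circ W$, and let $Q^\circ$ be its output distribution. The inner bound of~\cite{hbn} is proved under any one of the following provisions~\cite[Remarks 3 and 4]{hbn}.
\begin{enumerate}
\item[(a)] Both encoders also know a seed $M_0$, independent of the messages and uniform on $\{1,\dots,N_0\}$, with $\log N_0=o(n)$.
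\item[(b)] There is a start-up distribution with $Q^\circ=Q_Z$.
\item[(c)] There is a start-up distribution, and the target may be changed to $Q^\circ$ in the first $o(n)$ positions.
\end{enumerate}
No provision is used in the other three scenarios. In the absence of a seed we put $N_0=1$.

\begin{remark}
The condition $h^\circ>0$ is implicit in~\cite[Remark 3]{hbn}, where the start-up phase has length proportional to $1/h^\circ$. The Appendix shows that the inner bound is false without a provision, and also false if $h^\circ>0$ is dropped from (b). In (c), the condition costs nothing whenever the inner bound of~\cite{hbn} is non-empty. Indeed, $H(X_1|U)>I(U,X_1;Z)$ implies $H(X_1|Z)>0$. Some output letter can then arise from two values of $x_1$, so independent uniform inputs form a start-up distribution.
\end{remark}

\subsection{Statement of Main Results}

\begin{theorem}[{\cite[Theorem 2]{hbn}}]
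\label{th:degraded}
With degraded message sets, $(R_1,R_2)$ lies in the resolvability region if and only if some $P_{X_1X_2}W$ with output $Q_Z$ satisfies
\begin{align*}
R_1&\geq I(X_1;Z),\\
R_1+R_2&\geq I(X_1,X_2;Z).
\end{align*}
\end{theorem}
\begin{proof}
See Section~\ref{sec:degraded}.
\end{proof}

\begin{theorem}[{\cite[Theorem 3]{hbn}}]
\label{th:noncausal}
With non-causal cribbing, $(R_1,R_2)$ lies in the resolvability region if and only if some $P_{X_1X_2}W$ with output $Q_Z$ satisfies
\begin{align*}
R_1&\geq I(X_1;Z),\\
R_2&\geq I(X_1,X_2;Z)-H(X_1),\\
R_1+R_2&\geq I(X_1,X_2;Z).
\end{align*}
\end{theorem}
\begin{proof}
See Section~\ref{sec:causal}.
\end{proof}

\begin{theorem}[{strengthening of \cite[Theorem 4]{hbn}}]
\label{th:strict}
With strictly-causal cribbing and any one of (a)--(c), $(R_1,R_2)$ lies in the resolvability region if and only if some $P=P_UP_{X_1|U}P_{X_2|U}W$ with output $Q_Z$ satisfies
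\begin{align}
R_1&\geq I(U,X_1;Z),\label{eq:r1}\\
R_2&\geq I(X_1,X_2;Z)-H(X_1|U),\label{eq:r2}\\
R_1+R_2&\geq I(X_1,X_2;Z),\label{eq:r12}\\
H(X_1|U)&\geq I(U,X_1;Z).\label{eq:balance}
\end{align}
These conditions are also necessary when no provision is made.
\end{theorem}
\begin{proof}
See Section~\ref{sec:strict}.
\end{proof}

The outer bound of~\cite{hbn} omits \eqref{eq:balance}, and the inner bound requires it with strict inequality. Theorem~\ref{th:strict} implies both.

\begin{theorem}[{\cite[Theorem 5]{hbn}}]
\label{th:causal}
With causal cribbing, the resolvability region is that of Theorem~\ref{th:noncausal}.
\end{theorem}
\begin{proof}
See Section~\ref{sec:causal}.
\end{proof}

\section{Proofs of Main Results}
\label{sec:proofs}

\subsection{Soft Covering with a Random Tree}
\label{sec:tree}

Let $V_i=(U_i,X_{1i},X_{2i},Z_i)$, $1\leq i\leq n$, be independent, with distributions $P_i(u,x_1,x_2)W(z|x_1,x_2)$. Let $Q_i$ be the distribution of $Z_i$, and let $\mu$ be the smallest positive value taken by any $Q_i$. We let $P_i$ depend on $i$ only to accommodate (b) and (c). Define
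\[
p_k=\prod_{i=1}^kP_i(X_{1i}|U_i),\qquad
a_k=\prod_{i=1}^k\frac{P_i(Z_i|U_i,X_{1i})}{Q_i(Z_i)},\qquad
b_k=\prod_{i=1}^k\frac{W(Z_i|X_{1i},X_{2i})}{Q_i(Z_i)}.
\]

\begin{lemma}
\label{lem:tree}
Suppose that $U_1,\dots,U_\ell$ are constant, where $0\leq\ell\leq n$. For any seed size $N_0$ and message set sizes $N_1,N_2$, there is a causal cribbing code for which $\D(P_{Z^n}\|\prod_iQ_i)$ is at most
\begin{equation}
\E\log\bigg(1+\frac{a_n}{N_0N_1}
+\sum_{k=0}^{n-1}\frac{p_kb_k}{\mu N_0N_2}
+\frac{b_n}{N_0N_1N_2}
+\sum_{k=\ell}^{n-1}\frac{p_ka_k}{\mu N_0}\bigg).
\label{eq:tree}
\end{equation}
If $X_{1i}-U_i-X_{2i}$ is a Markov chain for every $i$, the code can be taken strictly causal.
\end{lemma}

The four expressions after the 1 will give \eqref{eq:r1}--\eqref{eq:balance}, in that order.

\begin{proof}
\textbf{Code construction:} A node at level $i$ is a pair $v=(m_0,x_1^{i-1})$. Label all nodes independently. At a node $v$ of level $i$, draw $u(v)$ from $P_i(u)$. Then make the following draws, independently given $u(v)$.
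\begin{itemize}
\item For each $m_1$, draw $x_1(v,m_1)$ from $P_i(x_1|u(v))$.
\item For each $m_2$ and each letter $x$ of Encoder~1, draw $x_2(v,m_2,x)$ from $P_i(x_2|u(v),x)$. In the Markov case, make just one draw from $P_i(x_2|u(v))$ for each $m_2$ and use it for all $x$.
\end{itemize}

\textbf{Encoding:} At time $i$, both encoders know $v=(m_0,x_1^{i-1})$. They send
\[
x_{1i}=x_1(v,m_1),\qquad x_{2i}=x_2(v,m_2,x_{1i}).
\]
This rule is causal, and strictly causal in the Markov case. Each index $m=(m_0,m_1,m_2)$ traces a path of nodes. Two paths that are apart at one level are apart at all later levels.

\textbf{Divergence analysis:} We average over the labels. By symmetry we may suppose that $(1,1,1)$ is sent. Let $V_i$ now denote the $u$-label, the two inputs and the output at time $i$. Let $\G_i$ consist of $Z^i$ and all labels at levels up to $i$; it determines $V^i$.

The level-$i$ node of every path is determined by $\G_{i-1}$, whereas the level-$i$ labels are independent of $\G_{i-1}$. Hence $V_i$ has distribution $P_iW$ and is independent of $\G_{i-1}$. It follows that $V^n$ has the distribution assumed in the lemma, and that
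\begin{equation}
(V_{i+1},\dots,V_n)\ \text{is independent of}\ \G_i.
\label{eq:future}
\end{equation}

For an index $m$ whose inputs at time $i$ are $(X'_{1i},X'_{2i})$, put
\[
\lambda_i=\frac{W(Z_i|X'_{1i},X'_{2i})}{Q_i(Z_i)}\leq\frac1\mu,
\qquad \Lambda_m=\prod_{i=1}^n\lambda_i .
\]
With $N=N_0N_1N_2$, Jensen's inequality gives
\begin{equation}
\E\,\D\Big(P_{Z^n}\Big\|\prod_iQ_i\Big)
=\E\log\Big(\frac1N\sum_m\Lambda_m\Big)
\leq\E\log\Big(\frac1N\sum_m\E[\Lambda_m|V^n]\Big).
\label{eq:jensen}
\end{equation}
Compare the path of $m$ with the transmitted path at level $i$, conditionally on $(V^n,\G_{i-1})$. By \eqref{eq:future}, this is the same as conditioning on $(V_i,\G_{i-1})$, and the construction gives two rules.
\begin{enumerate}
\item[(R1)] If the paths are at different nodes, then $(X'_{1i},X'_{2i})$ has distribution $P_i(x_1,x_2)$, so $\lambda_i$ has mean 1. This also holds at a common node if $i\leq\ell$, $m_1\neq1$ and $m_2\neq1$, because the only shared label is the constant $U_i$.
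\item[(R2)] At a common node, the event $X'_{1i}=X_{1i}$ has probability 1 if $m_1=1$, and $P_i(X_{1i}|U_i)$ otherwise. Given this event, $X'_{2i}$ equals $X_{2i}$ if $m_2=1$, and has distribution $P_i(x_2|U_i,X_{1i})$ otherwise. The mean of $\lambda_i$ is then the $i$th factor of $b_n$ or of $a_n$, respectively.
\end{enumerate}
We apply these rules from level $n$ down to level 1. Write $c_k=b_k$ if $m_2=1$, and $c_k=a_k$ otherwise. If $m_0\neq1$, then $\E[\Lambda_m|V^n]=1$ by (R1). If $m_0=m_1=1$, then $\E[\Lambda_m|V^n]=c_n$ by (R2).

Now let $m_0=1$ and $m_1\neq1$. Let $K+1$ be the last level at which the paths share a node, so that $0\leq K\leq n-1$. The event $K=k$ is determined by $\G_{k+1}$, and
\begin{align}
\E[\Lambda_m\one\{K=k\}|V^n]
&\overset{(i)}{=}\E[\lambda_1\cdots\lambda_{k+1}\one\{K=k\}|V^n]\nonumber\\
&\overset{(ii)}{\leq}\frac1\mu\,\E\Big[\prod_{i=1}^k\lambda_i\one\{X'_{1i}=X_{1i}\}\Big|V^n\Big]
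\overset{(iii)}{=}\frac{p_kc_k}{\mu},
\label{eq:split}
\end{align}
where
\begin{enumerate}
\item[$(i)$] is (R1) at the levels after $k+1$;
\item[$(ii)$] holds because $\lambda_{k+1}\leq1/\mu$, and a common node at level $k+1$ means that the first $k$ inputs of Encoder~1 agree;
\item[$(iii)$] is (R2) at the first $k$ levels.
\end{enumerate}
If also $m_2\neq1$, we use \eqref{eq:split} only for $k\geq\ell$. The event $K<\ell$ is determined by $\G_\ell$, and the two parts of (R1) give
\[
\E[\Lambda_m\one\{K<\ell\}|V^n]\leq\E[\lambda_1\cdots\lambda_\ell|V^n]=1 .
\]
The bounds obtained are as follows.
\[
\begin{array}{l|c|l}
\text{index }m&\text{number of indices}&\text{bound on }\E[\Lambda_m|V^n]\\\hline
m_0\neq1&(N_0-1)N_1N_2&1\\
m_0=1,\ m_1=1,\ m_2\neq1&N_2-1&a_n\\
m_0=1,\ m_1\neq1,\ m_2=1&N_1-1&\mu^{-1}\sum_{k=0}^{n-1}p_kb_k\\
m_0=1,\ m_1=1,\ m_2=1&1&b_n\\
m_0=1,\ m_1\neq1,\ m_2\neq1&(N_1-1)(N_2-1)&1+\mu^{-1}\sum_{k=\ell}^{n-1}p_ka_k
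\end{array}
\]
The 1's add up to at most $N$. Substitution in \eqref{eq:jensen} bounds the average divergence by \eqref{eq:tree}, and some labelling does at least as well as the average.
\end{proof}

To show that \eqref{eq:tree} vanishes, it suffices to compute expected logarithms. By a \emph{term} we mean one of the at most $2n+2$ individual fractions in \eqref{eq:tree}.

\begin{lemma}
\label{lem:mean}
Let the $P_i$ come from a fixed finite set of distributions. Suppose that there is $\gamma>0$ such that, for all large $n$, every term $\xi$ satisfies $\E\log\xi\leq-\gamma n^{2/3}$. Then \eqref{eq:tree} tends to 0.
\end{lemma}

\begin{proof}
Each $\log\xi$ is a constant plus a sum of at most $n$ independent variables, bounded in absolute value by some $C$ that does not depend on $n$. Hoeffding's lemma~\cite{hoeffding} gives $\E\,2^{tY}\leq2^{t\E Y+C^2t^2}$ whenever $|Y|\leq C$. For $0<t\leq1$, subadditivity of $x^t$ and the bound $\log(1+x)\leq2x$ therefore yield
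\[
\E\log\Big(1+\sum_\xi\xi\Big)
\leq\frac1t\,\E\log\Big(1+\sum_\xi\xi^t\Big)
\leq\frac2t\sum_\xi2^{t\E\log\xi+nC^2t^2}.
\]
With $t=n^{-1/2}$, this is at most $2\sqrt n\,(2n+2)\,2^{C^2-\gamma n^{1/6}}$, which tends to 0.
\end{proof}

\subsection{Theorem~\ref{th:strict}: MAC with Strictly-Causal Cribbing}
\label{sec:strict}

\subsubsection{Achievability}
Let $P$ and $(R_1,R_2)$ satisfy \eqref{eq:r1}--\eqref{eq:balance}. Fix $\delta>0$, and put $N_j=\lceil2^{n(R_j+\delta)}\rceil$ for $j=1,2$ and $g=\lceil n^{2/3}\rceil$. Apply the Markov case of Lemma~\ref{lem:tree} with the following choices.
\begin{itemize}
\item Under (a), take $N_0=2^g$, $\ell=0$, and $P_i=P$ for all $i$.
\item Under (b) or (c), take $N_0=1$, $\ell=g$, $P_i=P^\circ$ with constant $U$ for $i\leq g$, and $P_i=P$ for $i>g$.
\end{itemize}
In each case $\prod_iQ_i$ is the required target, and $P_i=P$ outside $o(n)$ positions. By \eqref{eq:r1}--\eqref{eq:r12} and $R_2\geq0$, uniformly in $k\leq n$,
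\begin{equation}
\begin{aligned}
\E\log a_n&=nI(U,X_1;Z)+o(n)\leq nR_1+o(n),\\
\E\log(p_kb_k)&=k\big[I(X_1,X_2;Z)-H(X_1|U)\big]+o(n)\leq nR_2+o(n),\\
\E\log b_n&=nI(X_1,X_2;Z)+o(n)\leq n(R_1+R_2)+o(n).
\end{aligned}
\label{eq:means}
\end{equation}
Thus every term outside the last sum of \eqref{eq:tree} has expected logarithm at most $-n\delta+o(n)$.

For the last sum, a position that uses $P$ contributes $I(U,X_1;Z)-H(X_1|U)\leq0$ to $\E\log(p_ka_k)$, by \eqref{eq:balance}. A position that uses $P^\circ$ contributes $-h^\circ$. Hence, for $k\geq\ell$,
\[
\E\log\frac{p_ka_k}{N_0}\leq
\begin{cases}
-g&\text{under (a)},\\
-gh^\circ&\text{under (b) or (c)}.
\end{cases}
\]
By Lemma~\ref{lem:mean}, $(R_1+\delta,R_2+\delta)$ is achievable for every $\delta>0$.

\subsubsection{Converse}
Take codes with $\D(P_{Z^n}\|\prod_iQ_i)\to0$, where $H(M_0)=o(n)$ and $Q_i=Q_Z$ outside $o(n)$ positions. This covers each provision, and also the model with none. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and set
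\[
U=(T,M_0,X_1^{T-1}),\qquad (X_1,X_2,Z)=(X_{1T},X_{2T},Z_T).
\]
The conditional distribution of $Z$ given $(U,X_1,X_2)$ is $W$. In the identity
\[
\D\Big(P_{Z^n}\Big\|\prod_iQ_i\Big)=\Big[\sum_iH(Z_i)-H(Z^n)\Big]+\sum_i\D(P_{Z_i}\|Q_i),
\]
both parts are non-negative, so both vanish. Pinsker's inequality and continuity of entropy give $P_Z\to Q_Z$ and $H(Z^n)=nH(Z)+o(n)$. By the chain rule and memorylessness,
\begin{align*}
H(M_0,X_1^n)&=nH(X_1|U)+o(n),\\
H(Z^n|M_0,X_1^n)&\leq nH(Z|U,X_1),\\
H(Z^n|X_1^n,X_2^n)&=nH(Z|X_1,X_2).
\end{align*}
Now $X_1^n$ is a function of $(M_0,M_1)$, and $X_2^n$ is a function of $(M_0,X_1^n,M_2)$. Therefore, up to $o(n)$ at each step,
\begin{align}
nI(U,X_1;Z)&\leq I(M_0,X_1^n;Z^n)\leq H(M_0,X_1^n)=nH(X_1|U)\leq nR_1,\label{eq:c1}\\
nI(X_1,X_2;Z)&\leq H(X_1^n,X_2^n)\leq nH(X_1|U)+nR_2\leq n(R_1+R_2).\label{eq:c2}
\end{align}
This gives \eqref{eq:r1}--\eqref{eq:balance} up to $o(1)$. The messages remain independent given $U$, because $U$ is a function of $(T,M_0,M_1)$. Given $U$, the input $X_1$ is a function of $M_1$ and, by strict causality, $X_2$ is a function of $M_2$. The joint distribution therefore factors as required.

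It remains to pass to the limit. The distribution $P_Z$ and the information quantities in \eqref{eq:r1}--\eqref{eq:balance} are continuous functions of
\[
\theta=\big(P_{X_1X_2},\,H(X_1|U),\,H(Z|U,X_1)\big).
\]
Over all distributions $P_UP_{X_1|U}P_{X_2|U}W$, the vector $\theta$ ranges exactly over the convex hull of the compact set of its values for constant $U$. This hull is compact by Carath\'eodory's theorem. A subsequential limit of $\theta$ thus comes from a distribution that has output $Q_Z$ and satisfies \eqref{eq:r1}--\eqref{eq:balance}. The same compactness shows that the set of rate pairs in the theorem is closed, so it contains the resolvability region.\hfill$\square$

\subsection{Theorems~\ref{th:noncausal} and~\ref{th:causal}: MAC with Non-Causal or Causal Cribbing}
\label{sec:causal}

\subsubsection{Achievability}
Apply Lemma~\ref{lem:tree} with $U$ constant, $P_i=P_{X_1X_2}$, $\ell=n$, $N_0=1$, and $N_1,N_2$ as above. The last sum of \eqref{eq:tree} is empty. By \eqref{eq:means}, which does not use the Markov chain, the other terms have expected logarithm at most $-n\delta+o(n)$. Lemma~\ref{lem:mean} applies. The resulting codes are causal, so they serve for both theorems.

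\subsubsection{Converse}
The derivation of \eqref{eq:c1} and \eqref{eq:c2} holds for any form of cribbing. Remove $U$ by means of $I(X_1;Z)\leq I(U,X_1;Z)$ and $H(X_1|U)\leq H(X_1)$. Then pass to the limit as before, using compactness of the set of distributions $P_{X_1X_2}$.\hfill$\square$

\subsection{Theorem~\ref{th:degraded}: MAC with Degraded Message Sets}
\label{sec:degraded}

\subsubsection{Achievability}
Both encoders know the first message, so it can act as the seed. Apply Lemma~\ref{lem:tree} with $U=X_1$, $\ell=0$, $N_0=\lceil2^{n(R_1+\delta)}\rceil$, $N_1=1$ and $N_2=\lceil2^{n(R_2+\delta)}\rceil$. For all $k\leq n$,
\[
p_k=1,\qquad \E\log a_k=kI(X_1;Z)\leq nR_1,\qquad \E\log b_k=kI(X_1,X_2;Z)\leq n(R_1+R_2).
\]
Every term has expected logarithm at most $-n\delta+\log(1/\mu)$, and Lemma~\ref{lem:mean} applies.

\subsubsection{Converse}
Inequality \eqref{eq:c1} and the first step of \eqref{eq:c2} still hold, and $H(X_1^n,X_2^n)\leq H(M_1,M_2)$. Remove $U$ and pass to the limit as in Section~\ref{sec:causal}.\hfill$\square$

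\section{Conclusion}

The four resolvability regions follow from one random tree, indexed by the history that the encoders share. Each constraint corresponds to one way in which a competing pair of messages can differ from the transmitted pair. In particular, $H(X_1|U)\geq I(U,X_1;Z)$ comes from pairs that differ in both messages but follow the transmitted path for some time. This constraint is also necessary, because the output cannot reveal more about the shared history than the entropy of that history.

\appendix[Necessity of a Start-Up Provision]

This example is not used in the proofs above. Let Encoder~1 have alphabet $\{*\}\cup(\{0,1\}\times\{1,2,3\})$ and Encoder~2 have alphabet $\{0,1\}$. Set $Z=X_2$ if $X_1=*$ or if the first component of $X_1$ equals $X_2$. Otherwise let $Z$ be a third symbol $e$. Let $Q_Z$ be uniform on $\{0,1\}$. This target is generated by a product distribution, namely $X_1=*$ with $X_2$ uniform, for which $H(X_1|Z)=0$.

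Take a uniform bit $U$ and an independent $J$ uniform on $\{1,2,3\}$, and set $X_1=(U,J)$ and $X_2=U$. Then $H(X_1|U)=\log3>1=I(U,X_1;Z)$, and the pair $(1,0)$ satisfies \eqref{eq:r1}--\eqref{eq:r12}.

Now consider a strictly-causal code without a seed such that $\D(P_{Z^n}\|Q_Z^{\otimes n})<1$. The output $e$ never occurs. Suppose that $i$ is the first time at which $X_{1i}\neq*$ has positive probability. Then $X_{2i}$ is a function of $M_2$ alone, hence independent of $X_{1i}$. Avoiding $e$ forces $X_{2i}$, and so $Z_i$, to be constant. This gives $\D(P_{Z^n}\|Q_Z^{\otimes n})\geq\D(P_{Z_i}\|Q_Z)=1$, a contradiction.

Encoder~1 therefore always sends $*$, and $Z^n$ is a function of $M_2$. It follows that $\log N_2\geq H(Z^n)>n-1$. Every achievable pair has $R_2\geq1$, so $(1,0)$ is outside the resolvability region.

\end{document}
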